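\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\sha}{\mathalpha}{cyrletters}{"58}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\To}{\longrightarrow}
\newcommand{\BM}{Brauer--Manin}
\newcommand{\E}{\textup{(E)}}
\newcommand{\ZZ}{\textup{Z}_0}
\newcommand{\Sym}{\textup{Sym}}
\renewcommand{\div}{\textup{div}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Br}{\textup{Br}}
\newcommand{\CH}{\textup{CH}}
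\newcommand{\HH}{\textup{H}}
\newcommand{\Hom}{\textup{Hom}}
\newcommand{\Pic}{\textup{Pic}}
\newcommand{\NS}{\textup{NS}}
\newcommand{\Alb}{\textup{Alb}}
\newcommand{\Sel}{\textup{Sel}}
\newcommand{\Sp}{\textup{Sp}}
\newcommand{\Gal}{\textup{Gal}}
\DeclareMathOperator{\rk}{rk}

\usepackage{hyperref}

\begin{document}

\title[Zero-cycles on products of irregular varieties]
{Weak approximation for zero-cycles on products of irregular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{\textit{Key words} : 0-cycle, Brauer--Manin obstruction, Albanese variety, Selmer group}
\thanks{\textit{MSC 2020} : 14G12 (11G10, 11G35, 14C25)}

\begin{abstract}
We study the local-global conjecture for zero-cycles on a product of varieties over a number field, when several factors have a non-zero Albanese variety. Under mild hypotheses, we reduce the passage from the factors to the product to a question on Albanese varieties, and we settle it when these are in general position. Granting the finiteness of Tate--Shafarevich groups, the conjecture follows for products of any number of pointed curves in general position.
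\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $V$ be a proper smooth geometrically integral variety over a number field $k$. The \BM\ pairing gives a complex
$$\varprojlim_n\CH_0(V)/n\To\prod_{v\in\Omega_k}\varprojlim_n\CH_0'(V_{k_v})/n\To\Hom(\Br(V),\Q/\Z),\leqno(\textup{E})$$
see \S\ref{BMpairing}. A conjecture of K.~Kato and S.~Saito \cite{KS86} and of J.-L.~Colliot-Th\'el\`ene \cite{CT95} asserts that it is always exact. For a curve, exactness follows from the finiteness of the Tate--Shafarevich group of the jacobian \cite{Saito89,CT99}. In higher dimension, Y.~Harpaz and O.~Wittenberg proved that the conjecture is compatible with rationally connected fibrations over a curve \cite{HW16}, and that it holds for smooth compactifications of homogeneous spaces of connected linear groups \cite{HW20}.

This paper is about products. Y.~Liang \cite{Liang23} proved that \E\ is exact for $X\times Y$ if $X$ and $Y$ are geometrically rationally connected and \E\ is exact for both over every finite extension of $k$. The main theorem of that paper allows other factors, such as K3 surfaces, and one curve. Thus at most one factor has a non-zero Albanese variety. We allow all the factors to have one.

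\begin{thm*}
Let $X$ and $Y$ be proper smooth geometrically integral varieties over a number field $k$, with torsion-free geometric N\'eron--Severi groups. Suppose that \E\ is exact for $X$ and for $Y$ over every finite extension of $k$. Then \E\ is exact for $X\times Y$ in each of the following cases.
\begin{enumerate}
\item The sequence \E\ is exact for the product of the Albanese torsors of $X$ and $Y$, and $X\times Y$ has a point over each real completion of $k$.
\item The Albanese varieties of $X$ and $Y$ are in general position, and $X$ and $Y$ have 0-cycles of degree $1$.
\end{enumerate}
\end{thm*}

General position is an explicit condition on the Galois action on torsion points and on the places of bad reduction (Definition \ref{general}). The statements of \S\ref{mainresult} go further in the following ways:
\begin{itemize}
\item[-] the product may have any number of factors;
\item[-] in (2), each Albanese variety may itself be a product;
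\item[-] if Tate--Shafarevich groups are finite, \E\ is exact for $C_1\times\cdots\times C_r\times Z$, where the $C_i$ are pointed curves with jacobians pairwise in general position and $Z$ is, for instance, a smooth compactification of a homogeneous space of a connected linear group.
\end{itemize}
We do not prove compatibility with arbitrary products. The cases left open are listed in \S\ref{remaining}.

Besides \cite{Liang23}, the closest earlier results are the following.
\begin{itemize}
\item[-] Liang \cite{Liang13} and F.~Balestrieri and R.~Newton \cite{BN21} treated certain products under hypotheses on rational points.
\item[-] D.~Izquierdo, Y.~Liang and H.~Zhang \cite{ILZ} showed that there is a \BM\ obstruction to the existence of a 0-cycle of degree $1$ on a product only if there is one on a factor.
\item[-] Balestrieri \cite{Bal26} transferred the exactness of \E\ to symmetric powers and Weil restrictions, for varieties whose Brauer groups are finite modulo constants. Such varieties have trivial Albanese variety.
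\item[-] For products of elliptic curves, partial results on $p$-primary parts of \E\ are due to E.~Gazaki and T.~Hiranouchi \cite{GH}, Gazaki and A.~Koutsianas \cite{GK}, and M.~Wills \cite{Wills}. For 0-cycles on surfaces dominated by products of hyperelliptic curves, see \cite{CTSS}.
\end{itemize}

For (1) we follow the strategy of \cite{Liang23}: we turn local 0-cycles into local points over a suitable extension of $k$, and we conclude with an external product. The additional tool is Proposition \ref{curveprop}, which realises given local rational equivalences, modulo an integer, on a single global curve. For (2) we construct points on two abelian varieties over a common extension, by twisting until both Selmer groups have dimension one. The use of small Selmer groups and parity to produce points goes back to P.~Swinnerton-Dyer, see \cite{SSD05,HS16}. Our control of Selmer groups and our use of dihedral twists follow B.~Mazur and K.~Rubin \cite{MR07,MR10}.

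Terminology is fixed in \S\ref{notions}, the results are stated in \S\ref{mainresult}, and the proofs occupy \S\ref{proofsection}.

\section{Terminology and basic notions}\label{notions}

\subsection{Notation}
Throughout, $k$ is a number field, $\Gamma_k$ is its absolute Galois group and $\Omega_k$ is its set of places. The letter $S$ denotes a finite set of places, and $w|S$ means that $w$ lies above a place of $S$. A $k$-variety $V$ is \emph{nice} if it is smooth, projective and geometrically integral, and we put $\overline V=V_{\bar k}$. Our hypotheses and conclusions are birational invariants of proper smooth varieties, so it is enough to consider nice ones.

We denote by $\Alb(V)$ the Albanese variety of $V$. There is a canonical morphism from $V$ to a torsor under $\Alb(V)$, the \emph{Albanese torsor}, which is trivial if $V$ has a 0-cycle of degree $1$. This morphism induces an isomorphism on geometric $\HH^1(-,\Q/\Z)$ if and only if $\NS(\overline V)$ is torsion-free.

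Cohomology is \'etale cohomology. When a prime $\ell$ is fixed, we put $\Lambda=\Q_\ell/\Z_\ell(1)$. The $\ell$-primary part $\Br(V)\{\ell\}$ is a quotient of $\HH^2(V,\Lambda)$. We say that an abelian variety $A$ over $k$ \emph{has finite $\sha$} if $\sha(A_K)\{\ell\}$ is finite for every prime $\ell$ and every finite extension $K$ of $k$.

\subsection{\BM\ pairing for 0-cycles}\label{BMpairing}
We write $\ZZ(V)$ for the group of 0-cycles. A point with values in a finite extension of the ground field is regarded as a 0-cycle by push-forward. The group $\CH'_0(V_{k_v})$ is $\CH_0(V_{k_v})$ if $v$ is finite, and is the quotient of this group by the norms from $\mathbb C$ if $v$ is archimedean. An element $z=(z_v)$ of the middle term of \E\ is called an \emph{adelic 0-cycle}. Its pairing with $b\in\Br(V)$ is $\sum_v\textup{inv}_v\,b(z_v)$, see \cite[\S1.1]{Wit12}.

\subsection{Weak approximation for 0-cycles}
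\begin{defn}
An adelic 0-cycle $(z_v)$ is \emph{$\ell$-approximable} if, for all $j$ and $S$, some global 0-cycle has the same image as $z_v$ in $\CH'_0(V_{k_v})/\ell^j$ for every $v\in S$.
\end{defn}

When $\Br(V)$ is finite modulo constants, a form of the next lemma is \cite[Proposition 1.4]{Bal26}.

\begin{lem}\label{limit}
Let $V$ be nice. Suppose that every adelic 0-cycle orthogonal to $\Br(V)$ is $\ell$-approximable for every prime $\ell$. Then \E\ is exact for $V$.
\end{lem}

\begin{proof}
The complex \E\ is the product of its $\ell$-adic parts, so fix $\ell$. Let $P_v$ be the $\ell$-adic completion of $\CH'_0(V_{k_v})$, and let $M\subset\prod P_v$ be the orthogonal of $\Br(V)$. Let $P_v^0\subset P_v$ be the orthogonal of $\Br(V_{k_v})$. Since $\Br(V_{k_v})[\ell]$ is finite, $\overline P_v=P_v/P_v^0$ is a finitely generated $\Z_\ell$-module.

Choose a finite set $S_0$, containing the places above $\ell\infty$, outside which $V$ has a smooth projective model $\mathcal V$. For $v\notin S_0$, the group $P_v$ is the completed Chow group of the special fibre \cite[Corollary 0.10]{SS10}. Its characters come from cyclic \'etale covers of that fibre \cite{KS83}, hence from cyclic algebras on $V_{k_v}$. So $P_v^0=0$ for $v\notin S_0$. Put $P^0=\prod P_v^0\subset M$.

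The Pontryagin dual of the compact group $\overline M=M/P^0$ is the cokernel of $\HH^2(V,\Lambda)\to\bigoplus\overline P_v^\vee$. For $v\notin S_0$, the group $\overline P_v^\vee$ is a quotient of $Q_v=\HH^2(V_{k_v},\Lambda)/\HH^2(\mathcal V_{\OO_v},\Lambda)$. By the localisation sequence, the cokernel of $\HH^2(V,\Lambda)\to\bigoplus_{v\notin S_0}Q_v$ embeds in $\HH^3(\mathcal V,\Lambda)$, whose $\ell$-torsion is finite. Hence $\overline M$ is finitely generated over $\Z_\ell$.

Let $\ell^c$ kill the torsion of $\overline P_v$ for $v\in S_0$. Let $z\in M$ be divisible by $\ell^j$ at the places of $S$. If $j>c$ and $S\supset S_0$ are large enough, independently of $z$, then the image of $z$ lies in the open subgroup $\ell^{c+1}\overline M$. Thus $z=\ell^{c+1}z'+p$ with $z'\in M$ and $p\in P^0$. For $v\in S_0$ we have $p_v=\ell^{c+1}q_v$ with $q_v$ torsion in $\overline P_v$, so that $\ell^cq_v\in P_v^0$. Therefore $z\in\ell M$.

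The hypothesis now shows that every element of $M$ is a global 0-cycle plus an element of $\ell M$. By iteration it is the image of a series $\sum\ell^iz_i$ with $z_i\in\CH_0(V)$.
\end{proof}

\section{Main results and consequences}\label{mainresult}

The first theorem says that a factor may be replaced by its Albanese torsor. No hypothesis is made on the Brauer groups.

\begin{thm}\label{thmA}
Let $X$ and $Y$ be nice $k$-varieties and let $P$ be the Albanese torsor of $X$. Assume that
\begin{itemize}
\item[-] $\NS(\overline X)$ is torsion-free;
\item[-] \E\ is exact for $X_K$ for every finite extension $K$ of $k$;
\item[-] either $\dim P=0$, or $(X\times Y)(k_v)\neq\emptyset$ for every real place $v$.
\end{itemize}
If \E\ is exact for $P\times Y$, then it is exact for $X\times Y$.
\end{thm}

Applying it to one factor at a time gives the following.

\begin{cor}
Let $X_1,\dots,X_r$ be nice $k$-varieties which satisfy the first two conditions above and have points over all real completions of $k$. If \E\ is exact for the product of their Albanese torsors, then it is exact for $X_1\times\cdots\times X_r$.
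\end{cor}

For an abelian variety $A$ and a finite place $u$, let $t_u(A)$ be the toric rank of the reduction of $A$ over an extension of $k_u$ over which it is semistable.

\begin{defn}\label{general}
Two principally polarised abelian varieties $A_1$, $A_2$ over $k$ are \emph{in general position} if the following conditions hold.
\begin{enumerate}
\item For every prime $\ell$, the image of $\Gamma_k$ in $\textup{GL}(A_1[\ell])\times\textup{GL}(A_2[\ell])$ contains a product $G_1\times G_2$. Here $G_i=\Sp(A_i[\ell])$ if $\ell$ is odd, and $G_i$ is an irreducible subgroup of $\Sp(A_i[2])$ generated by transvections if $\ell=2$.
\item The vectors $(t_u(A_1),t_u(A_2))$ generate $(\Z/2)^2$ as $u$ varies.
\end{enumerate}
\end{defn}

\begin{thm}\label{thmB}
Let $X_1,\dots,X_r$ be nice $k$-varieties. Assume that for each $i$
\begin{itemize}
\item[-] $\NS(\overline X_i)$ is torsion-free and $X_i$ has a 0-cycle of degree $1$;
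\item[-] \E\ is exact for $X_i$ over every finite extension of $k$;
\item[-] $\Alb(X_i)$ is a product, possibly empty, of principally polarised abelian varieties $A_{ij}$.
\end{itemize}
If $A_{ij}$ and $A_{i'j'}$ are in general position whenever $i\neq i'$, then \E\ is exact for $X_1\times\cdots\times X_r$.
\end{thm}

\begin{rem}\label{examples}
Here is a sufficient condition for general position. Suppose that the image of $\Gamma_k$ on each $A_i[\ell]$ contains the symplectic group, for every $\ell$. Suppose that at some place $u_i$ the variety $A_i$ has semistable reduction of toric rank $1$ with trivial component group, while $A_{3-i}$ has good reduction. Suppose that $u_1$ and $u_2$ have different residue characteristics. Then (2) is clear. For (1), choose $i$ with $u_i\nmid\ell$. Inertia at $u_i$ acts by a transvection on $A_i[\ell]$ and trivially on $A_{3-i}[\ell]$. The conjugates of a transvection generate $\Sp(A_i[\ell])$, and (1) follows.

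For instance, the elliptic curves
$$y^2+y=x^3-x,\qquad y^2+y=x^3+x^2,\qquad y^2+xy+y=x^3-x^2$$
over $\Q$, of discriminants $37$, $-43$ and $-53$, are pairwise in general position by \cite[\S5.5]{Serre72}. Over any $k$, the condition on Galois images holds for a set of density $1$ of plane quartics through a given point \cite{LSTX}. The conditions at the $u_i$ can be imposed by congruences. By induction, there are arbitrarily long lists of pointed curves of genus $3$ whose jacobians are pairwise in general position.
\end{rem}

The next corollary is to be compared with \cite[Theorem 3.1]{Liang23}, where there is a single curve.

\begin{cor}\label{curves}
Let $C_1,\dots,C_r$ be nice curves over $k$ whose jacobians have finite $\sha$ and are pairwise in general position. Let $Z$ be a product of nice varieties with torsion-free geometric Picard group, for each of which \E\ is exact over every finite extension of $k$. Put $V=C_1\times\cdots\times C_r\times Z$.

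If each $C_i$ has a 0-cycle of degree $1$, then \E\ is exact for $V$. In any case, $V$ satisfies weak approximation with \BM\ obstruction for 0-cycles of degree $1$, in the sense of \cite[\S2.3]{Liang23}.
\end{cor}

\begin{proof}
By \cite{Saito89,CT99}, the sequence \E\ is exact for each $C_i$ over every finite extension of $k$. For the first assertion, apply Theorem \ref{thmB} to the curves, and add the factors of $Z$ one at a time by Theorem \ref{thmA} with $\dim P=0$.

For the second, we may assume that $V$ has a family of local 0-cycles of degree $1$ orthogonal to $\Br(V)$. Then each $C_i$ has a 0-cycle of degree $1$ by \cite[Remarque 1.1(iii)]{Wit12}. So \E\ is exact for $V$, and this implies the stated property \cite[\S2.3]{Liang23}.
\end{proof}

The geometric condition on the factors of $Z$ is met by rationally connected varieties, K3 surfaces and Kummer varieties. The arithmetic one is met by smooth compactifications of homogeneous spaces of connected linear groups \cite{HW20}.

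\section{Proof of the main theorems}\label{proofsection}

\subsection{Preliminaries for the proofs}

\subsubsection{Closed points on curves}
The following lemma isolates a step of the proof of \cite[Theorem 3.1]{Liang23}.

\begin{lem}\label{closedpoint}
Let $h:W\to C$ be a smooth projective morphism with geometrically integral fibres onto a nice curve. Let $y\in\ZZ(C)$, and for $v\in S$ let $z_v\in\ZZ(W_{k_v})$ satisfy $h_*z_v=y$ in $\Pic(C_{k_v})$. Fix $n\geq1$ and a finite extension $k'$ of $k$.

Then there exist $z_0\in\ZZ(W)$, a closed point $\theta\in C$ whose residue field $K$ is linearly disjoint from $k'$, and points $x_w\in W_\theta(K_w)$ for $w|S$, such that $\sum_{w|v}x_w=z_v+z_0$ in $\CH_0(W_{k_v})/n$ for all $v\in S$. We may require $K$ to have a real place above each real $v\in S$ with $W(k_v)\neq\emptyset$.
\end{lem}

\begin{proof}
Let $z_0$ be a large multiple of a closed point. By \cite[Lemmes 3.1, 3.2]{CT00}, the cycle $z_v+z_0$ is rationally equivalent to an effective $\tau_v$ such that $h_*\tau_v$ is reduced and avoids a given finite set. If $x$ is a real point, we apply this to $z_v-x$ and add $x$ back, so that $\tau_v$ contains $x$.

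The $h_*\tau_v$ lie in one global divisor class of large degree. By Hilbert's irreducibility theorem, in the form \cite[Lemme 3.4]{Liang12}, they are approximated by a closed point $\theta$ with $k(\theta)$ linearly disjoint from $k'$. The implicit function theorem lifts $\theta$ to an effective cycle $\sum_{w|v}x_w$ close to $\tau_v$. Finally, the class of an effective 0-cycle in $\CH_0/n$ is locally constant \cite[Lemme 1.8]{Wit12}.
\end{proof}

\subsubsection{Points over totally split extensions}
We use the following theorem of L.~Moret-Bailly, see \cite{MB89} and \cite[Proposition 2.1]{HSBT}.

\begin{lem}\label{MB}
Let $V$ be nice, and for $v\in S$ let $U_v\subset V(k_v)$ be open and non-empty. There exist a finite extension $K$ of $k$, totally split at $S$ and linearly disjoint from a given finite extension, and a point of $V(K)$ which lies in $U_v$ at every place above $v$, for all $v\in S$.
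\end{lem}

\subsubsection{Cohomology of abelian varieties}\label{abfacts}
Let $A$ be an abelian variety over $k$ and let $P$ be a torsor under $A$. We need the following facts.
\begin{itemize}
\item[-] We have $\HH^3(k,\Lambda)=0$, and $\HH^2(k,A)\to\bigoplus_{v\text{ real}}\HH^2(k_v,A)$ is injective \cite[I.4.21, I.6.24, I.6.26]{Milne}.
\item[-] The Selmer group of the Tate module $T_\ell A$ injects into $\prod_v\HH^1(k_v,T_\ell A)$ \cite[I.6.22, I.6.23]{Milne}.
\item[-] If $\beta\in\HH^2(P,\Lambda)$ vanishes on $\overline P$, then its value on a local 0-cycle of degree $0$ is given by the Tate pairing. So this value depends only on the sum of the cycle in $A(k_v)$, see \cite[\S4]{Creutz}.
\end{itemize}

\begin{lem}\label{sha}
If \E\ is exact for a nice variety $X$, then $\sha(\Alb(X))\{\ell\}$ is finite for every $\ell$.
\end{lem}

\begin{proof}
Put $A=\Alb(X)$, which we may assume non-zero. Choose a nice curve $C\subset X$ whose jacobian $J$ surjects onto $A$. Let $s$ lie in the Selmer group of $T_\ell A$. A non-zero multiple of $s$ lifts to an element of the Selmer group of $T_\ell J$ whose local components come from an adelic 0-cycle of degree $0$ on $C$. By reciprocity this cycle is orthogonal to $\Br(C)$, so its image on $X$ is orthogonal to $\Br(X)$. By \E, a non-zero multiple of $s$ has the same localisations as an element of $A(k)\otimes\Z_\ell$, hence equals it. So the torsion-free group $T_\ell\sha(A)$ is torsion, and it vanishes.
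\end{proof}

\subsubsection{Parity of ranks}
Let $A$ be a principally polarised abelian variety over $k$ with finite $\sha$. Let $k_2$ be a quadratic \'etale $k$-algebra. For a finite extension $F$ of some $k_v$, let $\delta(F)$ be the $\F_2$-dimension of the cokernel of the norm $A(F\otimes k_2)\to A(F)$. The following values are standard, see \cite[\S4]{Mazur72} and \cite[\S10]{Morgan}:
\begin{itemize}
\item[-] $\delta(F)=0$ if $F\otimes k_2$ is split, or if it is unramified and $A_F$ has good reduction;
\item[-] $\delta(F)=\dim\Phi/2\Phi$ if $F\otimes k_2$ is an unramified field extension and $A_F$ has split semistable reduction with component group $\Phi$;
\item[-] $\delta(F)=\dim A(F)[2]$ if $F\otimes k_2$ is ramified, $v\nmid 2\infty$ and $A_F$ has good reduction.
\end{itemize}

\begin{lem}\label{parity}
\begin{enumerate}\item[]
\item For every cubic extension $k_3$ of $k$,
$$\rk A(k_2\otimes k_3)-\rk A(k_2)\equiv\sum_{w\in\Omega_{k_3}}\delta(k_{3,w})-\sum_{v\in\Omega_k}\delta(k_v)\pmod 2.$$
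\item Let $L/k$ be dihedral of degree $2\ell$, with $\ell$ an odd prime, and let $K$ be its quadratic subfield. If the places of bad reduction of $A_K$ split in $L/K$, then $(\rk A(L)-\rk A(K))/(\ell-1)\equiv\rk A(K)\pmod2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $A'$ be the twist of $A$ by $k_2$. The dimensions of the $2$-Selmer groups of $A$ and $A'$ differ by $\sum_v\delta(k_v)$ modulo $2$, by \cite[\S10]{Morgan}, which extends \cite{KMR}. As $A[2]=A'[2]$, we get
$$\rk A(k_2)\equiv\sum_v\delta(k_v)+\dim\sha(A)[2]+\dim\sha(A')[2].$$
By \cite[Theorem 8]{PS99}, the parity of $\dim\sha(A)[2]$ is given by the Cassels--Tate pairing of a canonical $2$-torsion class with itself. It is therefore unchanged by an extension of odd degree, and likewise for $A'$. Subtract the formula over $k$ from the formula over $k_3$.

(2) By \cite[Proposition 4.17]{DD10}, the two sides differ modulo $2$ by the $\ell$-adic valuation of $C(A_L)/C(A_K)$. Here $C$ is the product over the finite places of the terms $c_w|\omega/\omega_w^\circ|_w$, with $c_w$ the Tamagawa number, $\omega$ a fixed invariant form of top degree and $\omega^\circ_w$ a N\'eron form. The hypothesis gives $C(A_L)=C(A_K)^\ell$, so the valuation is even.
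\end{proof}

\subsection{Curves carrying local rational equivalences}

\begin{prop}\label{curveprop}
Let $f:W\to Z$ be a smooth morphism of nice $k$-varieties, and let $N\geq1$. Let $y\in\ZZ(Z)$, and for $v\in S$ let $z_v\in\ZZ(W_{k_v})$ satisfy $f_*z_v=y$ in $\CH_0(Z_{k_v})/N$.

Then there exist a nice curve $C$, a morphism $C\to Z$, a divisor $y'$ on $C$ and 0-cycles $z'_v$ on $(W\times_ZC)_{k_v}$ such that, for all $v\in S$,
\begin{itemize}
\item[-] the push-forward of $z'_v$ equals $y'$ in $\Pic(C_{k_v})/N$;
\item[-] the image of $z'_v$ in $W_{k_v}$ is obtained by moving the points of $z_v$ as little as we wish.
\end{itemize}
\end{prop}

\begin{proof}
Put $V=Z\times\P^m$, with the polarisation $\OO(1)=\OO_Z(1)\boxtimes\OO_{\P^m}(1)$, and put $r=\dim V-1$. Regard $y$ as a cycle on $Z\times\{o\}$, where $o=(1:0:\cdots:0)$. Let $T$ be the affine space of $r$-tuples of sections of $\OO(e)$ vanishing on the support of $y$. For large $e$, the zero scheme $C_t$ of a general $t\in T$ is a nice curve \cite{AK79}.

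Fix $v\in S$ and put $E=k_v$, $z=z_v$. We show that if $m$, and then $e$, are sufficiently divisible, the conclusion at $v$ holds with $y'=y$ for all $t$ in a non-empty open subset of $T(E)$. Weak approximation on $T$ then finishes the proof.

\smallskip\noindent\emph{Step 1: a nodal curve.}
There exist a smooth projective curve $\Gamma$ over $E$, possibly disconnected, a morphism $\iota:\Gamma\to Z_E$ and an invertible rational function $g$ on $\Gamma$ such that $f_*z-y\equiv\iota_*\div(g)$ modulo $N\ZZ(Z_E)$. Every function is a product of functions with simple zeros and poles. Using several copies of $\Gamma$, we may assume that $g$ has simple zeros and poles.

Let $\Sigma\subset Z_E$ be the union of the images of the supports of $y$, $z$ and $\div(g)$, and write $\iota_*\div(g)=\sum_{p\in\Sigma}m_pp$. For each $p\in\Sigma$ take a projective line over $E(p)$. On it choose distinct closed points: a rational point $o_p$, and a point $q^*$ with residue field $E(q)$ for each zero or pole $q$ of $g$ above $p$. The divisor $m_po_p-\sum_q\textup{ord}_q(g)q^*$ has degree $0$, so it is the divisor of a function $g_p$.

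Glue each $q$ to $q^*$. We get a nodal curve $\Gamma_0$ and a morphism $\iota:\Gamma_0\to Z_E$ contracting the lines. The functions $g$ and $g_p$ form a rational function $g_0$ on $\Gamma_0$. At each node, $g_0$ has a simple zero on one branch and a simple pole on the other. Away from the nodes its divisor is $\sum m_po_p$. Put $O=\sum o_p$.

\smallskip\noindent\emph{Step 2: an embedding.}
Choose a sufficiently ample line bundle $\mathcal L$ on $\Gamma_0$ congruent to $\iota^*\omega_Z\otimes\omega_{\Gamma_0}^{-1}$ modulo $N\Pic(\Gamma_0)$. Let $m$ be a large multiple of $N$. Take a section $s_0$ of $\mathcal L$ which vanishes nowhere on $O$, and sections $s_1,\dots,s_m$ spanning $\HH^0(\mathcal L(-O))$. Together with $\iota$ they embed $\Gamma_0$ in $V_E$, and $o_p$ goes to $(p,o)$. Let $\mathcal I$ be the ideal of $\Gamma_0$. The determinant of the conormal bundle $\mathcal I/\mathcal I^2$ is
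$$\mathcal D=\iota^*\omega_Z\otimes\mathcal L^{-m-1}\otimes\omega_{\Gamma_0}^{-1},$$
which lies in $N\Pic(\Gamma_0)$.

\smallskip\noindent\emph{Step 3: equations.}
Call a closed point of $\Gamma_0$ \emph{good} if it is neither a node nor in $O$, and if the value of $g_0$ is an $N$-th power in its residue field. We claim that if $\mathcal M$ is a sufficiently ample line bundle, then $\mathcal M^{N}$ has a section whose zeros are all good.

Let $\pi:\Gamma'\to\Gamma_0$ be the smooth projective curve obtained by extracting an $N$-th root of $g_0$. Fix a generator of $\mathcal M$ at each node and each point of $O$. Take a general section of $\pi^*\mathcal M$ among those which agree with these generators on the scheme-theoretic fibres. Its divisor is reduced. It meets each geometric fibre of $\pi$ at most once, because two points impose two conditions while the fibres move in a one-dimensional family. So this divisor maps isomorphically onto its image, which is therefore good. The norm of the section descends from the normalisation to a section of $\mathcal M^N$ on $\Gamma_0$. This proves the claim.

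Apply the claim to $\mathcal D(a)$, $\mathcal D^{-1}(a)$ and $\OO(a)$, where $a$ is a large multiple of $N$. The sum $B$ of the three divisors is cut out by a section $h$ of $\OO(3a)$ on $V_E$. On the affine curve $\Gamma_0\setminus B$, the bundle $\mathcal I/\mathcal I^2$ has trivial determinant, so it is trivial. Lift a basis to sections of $\mathcal I$ on $\{h\neq0\}$, and multiply them by a large power of $h$. For every large multiple $e$ of $3a$ we get a point $F\in T(E)$ whose zero scheme $C_0$ coincides with $\Gamma_0$ in a neighbourhood of $\Gamma_0\setminus B$. So $C_0$ is the union of $\Gamma_0$ and of a closed set which meets $\Gamma_0$ only at good points.

Glue the $\mu_N$-torsor of $N$-th roots of $g_0$ to the trivial torsor on this closed set. We obtain a $\mu_N$-torsor $\tau_0$ on the complement in $C_0$ of $O$ and of the nodes of $\Gamma_0$.

\smallskip\noindent\emph{Step 4: deformation.}
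Consider the family of zero schemes of $F+s^NG$, for $(s,G)\in\mathbb A^1\times T$. Let $R$ be the henselian local ring of the base at an $E$-point $(0,G_0)$, and let $\mathcal C$ be the family over $R$.

Let $q$ be a node of $\Gamma_0$. By the Morse lemma, the henselisation of $\mathcal C$ at $q$ has an equation $\xi\xi'=s^N\epsilon$ with $\epsilon\in R\otimes E(q)$. Here $\xi$ restricts to $g_0$ on one branch of $\Gamma_0$, and $\xi'$ restricts to $g_0^{-1}$ on the other. The value of $\epsilon$ at the closed point is a non-zero linear form in $G_0(q)$. For large $e$ we can choose $G_0$ so that this value is $1$ at every node. Then $s^N\epsilon$ is an $N$-th power. So the torsors of $N$-th roots of $\xi$ and of $\xi'^{-1}$ glue to a torsor on the complement of $\{q\}\times\{s=0\}$ in this henselisation, as in the theory of admissible covers \cite{HM82}. Its boundary is a class $\theta_q\in\HH^2(\mathcal C,\mu_N)$ supported on $\{q\}\times\{s=0\}$.

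The family $\mathcal C$ is smooth of relative dimension $1$ along $O$. Lift each $o_p$ to a subscheme $\tilde o_p$ finite \'etale over $R$, taking the constant lift if $p$ lies in the support of $y$. Put $D=\sum m_p\tilde o_p$. Since $f$ is smooth, the points of $z$ lift to points of $W\times_Z\mathcal C$ above the $\tilde o_p$, with values in finite \'etale $R$-algebras. The resulting cycle $\tilde z$ satisfies $f_*\tilde z-y\equiv D$ modulo $N$.

The restriction of $c_1(D)+\sum_q\theta_q$ to $C_0$ is the image of the boundary of $\tau_0$, hence it is zero in $\HH^2(C_0,\mu_N)$. By proper base change, $c_1(D)+\sum_q\theta_q=0$ in $\HH^2(\mathcal C,\mu_N)$. All these data spread out to an \'etale neighbourhood of $(0,G_0)$. Let $(s,G)$ be an $E$-point close to $(0,G_0)$ with $s\neq0$, and put $t=F+s^NG$. The classes $\theta_q$ vanish on $C_t$, so $D$ is divisible by $N$ in $\Pic(C_t)$ by the Kummer sequence. These points $t$ fill a non-empty open subset of $T(E)$.
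\end{proof}

\begin{cor}\label{points}
Let $f:W\to Z$ be a smooth morphism of nice $k$-varieties with geometrically integral fibres. Let $d\geq1$ be such that every fibre has a 0-cycle of degree $d$. Let $y\in\ZZ(Z)$, and for $v\in S$ let $z_v\in\ZZ(W_{k_v})$ satisfy $f_*z_v=y$ in $\CH_0(Z_{k_v})/nd$.

Then there exist $z_0\in\ZZ(W)$, a finite extension $K$ of $k$ linearly disjoint from a given one, a point $c\in Z(K)$ and points $x_w\in W_c(K_w)$ for $w|S$, such that $\sum_{w|v}x_w=z_v+z_0$ in $\CH_0(W_{k_v})/n$ for all $v\in S$. We may require $K$ to have a real place above each real $v\in S$ with $W(k_v)\neq\emptyset$.
\end{cor}

\begin{proof}
At such a real place, add a multiple of $nd$ times a real point to $z_v$, so that its support contains a real point. Apply Proposition \ref{curveprop} with $N=nd$. Every element of $d\Pic(C_{k_v})$ is a push-forward from $W\times_ZC$. So, after changing $z'_v$ by $n$ times a cycle, its push-forward equals $y'$ in $\Pic(C_{k_v})$. Now apply Lemma \ref{closedpoint}.
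\end{proof}

\subsection{Proof of Theorem \ref{thmA}}
The next lemma makes a finiteness hypothesis on transcendental Brauer groups unnecessary.

\begin{lem}\label{divisible}
Let $X$ be a nice variety over a local field $E$ of characteristic $0$. Let $u$ be a 0-cycle of degree $0$ with trivial image in $\Alb(X)$. Then $\beta(u)=0$ for every $\beta\in\HH^2(X,\Q_\ell(1))$.
\end{lem}

\begin{proof}
We may assume that $\dim X\geq2$. Choose a nice complete intersection curve $C\subset X$ through the support of $u$. Let $J$ be its jacobian, and let $J'$ be the identity component of the kernel of $J\to\Alb(X)$. Replacing $u$ by a multiple, we may assume that its class lies in $J'(E)$. Subtracting a multiple of the hyperplane class from $\beta$, we may assume that $\beta$ vanishes on $\overline C$.

Then $\beta|_C$ defines a class $b\in\HH^1(E,U)$, where
$$U=\HH^1(\overline C,\Q_\ell(1))/\HH^1(\overline X,\Q_\ell(1))=V_\ell(J'^\vee),$$
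and $\beta(u)$ is, up to sign, the Tate pairing of $b$ with the Kummer class of $u$. The group $\HH^1(E,U)$ vanishes unless $E$ is $\ell$-adic, so assume that it is. There is an exact sequence
$$0\To U\To\HH^2_c(\overline X\setminus\overline C,\Q_\ell(1))\To\HH^2(\overline X,\Q_\ell(1))\To\HH^2(\overline C,\Q_\ell(1)),$$
and $\pm b$ is the coboundary of the invariant class $\beta|_{\overline X}$. The group $\HH^2_c$ is a de Rham representation \cite{Kisin}. So $b$ lies in $\HH^1_g(E,U)$, which is the Kummer image of $J'^\vee(E)\otimes\Q$ \cite[Example 3.11]{BK90}. This image is orthogonal to that of $J'(E)$.
\end{proof}

We prove a more precise form of the theorem.

\begin{prop}\label{propA}
Let $X$ and $Y$ be nice $k$-varieties and let $\ell$ be a prime. Let $\alpha:X\to P$ be a morphism to a torsor under an abelian variety $A$, which induces an isomorphism $\HH^1(\overline P,\Lambda)\simeq\HH^1(\overline X,\Lambda)$. Assume the last two conditions of Theorem \ref{thmA}.

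Let $z$ be an adelic 0-cycle on $X\times Y$ whose projection to $X$ is orthogonal to $\Br(X)$. If $(\alpha\times\textup{id})_*z$ is $\ell$-approximable, then so is $z$.
\end{prop}

\begin{proof}
We may assume that $\dim X\geq1$. Fix a power $n$ of $\ell$ and a set $S$ containing the archimedean places. We are free to enlarge both.

\smallskip\noindent\emph{Step 1: Brauer classes over extensions.}
The image $I$ of $\HH^2(X,\Lambda)$ in $\HH^2(\overline X,\Lambda)$ is the sum of its maximal divisible subgroup $I_{\textup{div}}$ and of the image of a finite subgroup $B\subset\HH^2(X,\Lambda)$. Enlarge $n$ so that $nB=0$. Enlarge $S$ so that $B$ vanishes on all local 0-cycles outside $S$.

The image of $\Gamma_k$ in the automorphism group of $\HH^2(\overline X,\Lambda)$ has an open Frattini subgroup \cite[\S10.6]{SerreMW}. Let $k'$ be the corresponding finite extension. Let $K$ be a finite extension linearly disjoint from $k'$; if $A\neq0$, suppose also that $K$ has a real place above each real place of $k$. Then $\Gamma_K$ and $\Gamma_k$ have the same invariants in $\HH^2(\overline X,\Lambda)$. As $\HH^1(\overline X,\Lambda)=A^\vee\{\ell\}$, the restriction map on $\HH^2(-,\HH^1(\overline X,\Lambda))=\HH^2(-,A^\vee)\{\ell\}$ is injective by \S\ref{abfacts}. Since $\HH^3(-,\Lambda)$ vanishes for number fields, the Hochschild--Serre spectral sequence gives
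\begin{equation}\label{decomp}
\HH^2(X_K,\Lambda)=\textup{res}\,\HH^2(X,\Lambda)+H_K.
\end{equation}
Here $H_K$ is the kernel of $\HH^2(X_K,\Lambda)\to\HH^2(\overline X,\Lambda)$, and it is the image under $\alpha^*$ of the analogous kernel for $P_K$.

\smallskip\noindent\emph{Step 2: a smooth fibration.}
Let $\Gamma\subset X$ be a nice complete intersection curve, with jacobian $J$. By the Lefschetz theorem, the induced map $\pi:J\to A$ is surjective on $\ell$-adic Tate modules. It has a section up to isogeny. So there is a power $N$ of $\ell$ with the following property: for every field $F\supset k$ and every $a\in A(F)$, the element $Na$ of $A(F)\otimes\Z_{(\ell)}$ lies in the image of $n\Pic^0(\Gamma_F)\otimes\Z_{(\ell)}$.

Let $D_0$ be an effective divisor on $\Gamma$, of degree $m$ greater than twice the genus. Put $W=X\times\Sym^m\Gamma\times\Sym^m\Gamma\times A$, and define
$$g:W\To P,\qquad(x,D,D',a)\longmapsto\alpha(x)+\pi(D-D')+Na.$$
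The homomorphism $\pi+N:J\times A\to A$ is surjective on Tate modules at all primes, so its kernel is connected. Hence $g$ is smooth with geometrically integral fibres. The morphism $i:X\to W$, $x\mapsto(x,D_0,D_0,0)$, satisfies $g\circ i=\alpha$. The correspondence $\kappa:(x,D,D',a)\mapsto x+D-D'$ from $W$ to $X$ satisfies $\kappa\circ i=\textup{id}$.

Let $d$ be the degree of the fibres of $g$ in a projective embedding. By the Lang--Weil estimates and Hensel's lemma, we may enlarge $S$ so that $W(F)\to P(F)$ is surjective for every $v\notin S$ and every finite extension $F$ of $k_v$.

\smallskip\noindent\emph{Step 3: local points.}
Multiplying $z$ by the prime-to-$\ell$ part of $d$ does not affect the problem. After doing so, the hypothesis gives $y\in\ZZ(P\times Y)$ congruent to $(\alpha\times\textup{id})_*z$ modulo $nd$ at the places of $S$. For $v\in S$, represent $(i\times\textup{id})_*z$ modulo $nd$ by a cycle $z_v$ on $(W\times Y)_{k_v}$. At the archimedean places, change $z_v$ by a norm from $\mathbb C$ so that the congruence with $y$ holds in the unmodified Chow group.

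Apply Corollary \ref{points} to $g\times\textup{id}$. We get a field $K$ as in Step 1, a point $(p,q)\in P(K)\times Y(K)$, a global cycle $z_0$, and points $x_w\in W(K_w)$ above $p$ for $w|S$, such that
\begin{equation}\label{sum}
\sum_{w|v}(x_w,q)=z_v+z_0\quad\text{in }\CH_0((W\times Y)_{k_v})/n\qquad(v\in S).
\end{equation}
At the other places of $K$, choose any $x_w\in W(K_w)$ above $p$. By the choice of $N$, there are 0-cycles $\kappa_w$ of degree $1$ on $X_{K_w}$, with coefficients in $\Z_{(\ell)}$, such that $\kappa_w\equiv\kappa(x_w)$ modulo $n$ and $\alpha_*\kappa_w-p$ has sum $0$ in $A(K_w)\otimes\Z_{(\ell)}$.

\smallskip\noindent\emph{Step 4: orthogonality.}
We claim that $(\kappa_w)$ is orthogonal to $\HH^2(X_K,\Lambda)$. It is orthogonal to $H_K$ by \S\ref{abfacts}, because $p$ is a global point. By \eqref{decomp} it therefore defines a character of $I$. This character vanishes on the image of $B$, by \eqref{sum}, the hypothesis on $z$, and the choice of $n$ and $S$.

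A non-zero multiple of $(\kappa_w)$ differs from a global 0-cycle by a family of cycles of degree $0$ with trivial image in $\Alb(X)$, since this variety is isogenous to $A$. The group $I_{\textup{div}}$ lies in the image of $\HH^2(\overline X,\Q_\ell(1))^{\Gamma_k}$. Such invariant classes lift to $\HH^2(X_{K_w},\Q_\ell(1))$, because the Hochschild--Serre spectral sequence degenerates with $\Q_\ell$-coefficients. By Lemma \ref{divisible}, a non-zero multiple of our character vanishes on $I_{\textup{div}}$. As this group is divisible, the character itself vanishes on it. This proves the claim.

By the $\ell$-adic part of \E\ for $X_K$, there is $x\in\ZZ(X_K)$ equal to $\kappa(x_w)$ in $\CH'_0(X_{K_w})/n$ for all $w$. Push $x\times q$ forward to $X\times Y$ and subtract $(\kappa\times\textup{id})(z_0)$. By \eqref{sum}, the result is congruent to $z$ modulo $n$ at the places of $S$.
\end{proof}

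\begin{proof}[\textbf{Proof of Theorem \ref{thmA}}]
Let $z$ be orthogonal to $\Br(X\times Y)$. Its images on $X$ and on $P\times Y$ are orthogonal to the respective Brauer groups. So $z$ is $\ell$-approximable for every $\ell$ by Proposition \ref{propA}, and Lemma \ref{limit} applies.
\end{proof}

\subsection{Reciprocity laws on a product of two abelian varieties}
Fix a prime $\ell$.

\begin{defn}
Let $A$ be an abelian variety over $k$. A \emph{reciprocity law} $\psi$ on $A$ consists of a set $S$ and of functions $\psi_F:A(F)\to\Z/\ell^j$, one for each $v\in S$ and each finite extension $F$ of $k_v$, compatible with $k_v$-isomorphisms. Each $\psi_F$ must factor through a finite quotient group of $\ell$-power order, but need not be additive. We require that
$$\sum_{w|S}\psi_{L_w}(p)=0$$
for every finite extension $L$ of $k$ and every $p\in A(L)$.
\end{defn}

The same relation then holds when $L$ is an \'etale algebra. A law induces a law over each finite extension of $k$. Linear combinations of laws and pull-backs by homomorphisms or by translations by global points are laws.

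\begin{prop}\label{laws}
Let $A_1$ and $A_2$ be in general position and have finite $\sha$. A reciprocity law on $A_1\times A_2$ which vanishes on $A_1\times0$ and on $0\times A_2$ is zero.
\end{prop}

\begin{proof}
Suppose that $\psi\neq0$. Multiplying by a power of $\ell$, we may assume that it takes values in $\F_\ell$. We shall only use condition (1) of Definition \ref{general} for our prime $\ell$. So we may replace $k$ by any finite extension linearly disjoint from $k(A_1[\ell],A_2[\ell])$. All extensions of $k$ in Steps 1 and 2 are chosen in this way.

\smallskip\noindent\emph{Step 1: reduction to bi-additive functions.}
We reduce to the case where $S$ contains three distinct places $v_0,u_1,u_2$ such that
\begin{itemize}
\item[-] both $A_i$ have split semistable reduction at $u_1$ and $u_2$, and the two vectors of toric ranks form a basis of $(\Z/2)^2$;
\item[-] $\psi_F$ is bi-additive if $F=k_v$ with $v\in S$, and also if $F$ has degree at most $6$ over $k_{u_1}$ or $k_{u_2}$;
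\item[-] $\psi_{k_{v_0}}\neq0$.
\end{itemize}
If every $\psi_F$ is bi-additive, choose $F_0$ with $\psi_{F_0}\neq0$. Otherwise choose $F_0$ such that $\psi_{F_0}$ is not bi-additive. By Krasner's lemma and Hilbert's irreducibility theorem, we may extend $k$ so that $F_0=k_{v_0}$ and so that there are two other places $u_1,u_2$ as required. We add them to $S$, with zero functions, if necessary. In the first case the reduction is complete.

In the second case, consider the operators
$$(D_a\psi)(x,y)=\psi(x+a,y)-\psi(x,y)-\psi(a,y)$$
and their analogues in the second variable. They preserve vanishing on the two axes. Up to functions of a single variable they are difference operators. The augmentation ideal of the $\F_\ell$-algebra of a finite $\ell$-group is nilpotent, so all sufficiently long products of these operators, with points in $k_{v_0}$, kill $\psi_{k_{v_0}}$. Take a product of maximal length which does not kill it. Its length is at least $1$, and the resulting function is bi-additive.

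By Lemma \ref{MB}, over an extension totally split at $S$ there are global points which are close to the points of this product at the places above $v_0$, and close to $0$ at the other places above $S$. Apply the corresponding operators to $\psi$. The new law is bi-additive and non-zero on the completions above $v_0$. At the other places above $S$, it vanishes on the finitely many extensions of degree at most $6$. This completes the reduction.

\smallskip\noindent\emph{Step 2: odd ranks.}
Choose a quadratic extension $k_2$ of $k$, inert at $u_1,u_2$ and split at the other places of $S$. Then choose a non-Galois cubic extension $k_3$ whose Galois closure is linearly disjoint from $k_2(A_1[\ell],A_2[\ell])$, with the following local behaviour. It is totally split at every place other than $u_1,u_2$ which is in $S$, or archimedean, or bad for some $A_i$, or ramified in $k_2$. At $u\in\{u_1,u_2\}$, the algebra $k_3\otimes k_u$ is either split or of the form $k_u\times F$ with $F/k_u$ ramified quadratic.

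In Lemma \ref{parity}(1) for $A_i$, only $u_1$ and $u_2$ contribute. The first choice at $u$ contributes $0$. The second contributes $\delta(F)$, which equals $t_u(A_i)$ because the monodromy pairing is multiplied by $2$ over $F$. So the parities of the two numbers $\rk A_i(k_2k_3)-\rk A_i(k_2)$ can be prescribed. Put $K=k_2k_3$.
\begin{itemize}
\item[-] If $\ell$ is odd, we make both $\rk A_i(K)$ odd, and we rename $k_3$ as $k$. Let $\eta$ be the quadratic character of $K/k$. Put $B_i=A_i$ and $\mathcal M_i=\{B_i[\ell],\,B_i[\ell]\otimes\eta\}$.
\item[-] If $\ell=2$, we make both $\rk A_i(K)-\rk A_i(k_2)$ odd, and we rename $k_2$ as $k$. Let $B_i$ be the kernel of the norm $\textup{Res}_{K/k}A_{i,K}\to A_i$. It has odd rank and a polarisation of odd degree. Put $\eta=1$ and $\mathcal M_i=\{B_i[2]\}$. Note that $B_i[2]=A_i[2]\otimes U$, where $U=\F_2^2$ is the standard representation of $S_3$.
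\end{itemize}
We keep the letter $S$ for the places of the new field $k$ above $S$. For $v\in S$, the function
$$\chi_v=\sum_{w|v}\psi_{K_w}:B_1(k_v)/\ell\times B_2(k_v)/\ell\To\F_\ell$$
is bilinear. It is non-zero for $v$ above $v_0$. Indeed, it is $2\psi_{k_v}$ if $\ell$ is odd, and it sends $((a,-a,0),(b,0,-b))$ to $\psi_{k_v}(a,b)$ if $\ell=2$.

\smallskip\noindent\emph{Step 3: twists.}
Let $k^\sharp$ be the compositum of $k(A_1[\ell],A_2[\ell])$ and of the Galois closure of $K$. Its Galois group $\mathcal G$ is the product of the Galois groups of these two fields. The modules in $\mathcal M_i$ are self-dual, absolutely irreducible and pairwise non-isomorphic. (An irreducible group containing a transvection is absolutely irreducible.) They satisfy $\HH^1(\mathcal G,M)=0$, because $\mathcal G$ has a normal subgroup of order prime to $\ell$ without invariants: the scalars $\pm1$ if $\ell$ is odd, and the subgroup of order $3$ of $S_3$ if $\ell=2$.

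Call an element of $\mathcal G$ \emph{silent for $i$} if it fixes no non-zero vector in the modules of $\mathcal M_i$. Call it \emph{neutral} if it is silent for $1$ and $2$ and acts trivially on $\mu_\ell$ and on $\eta$. We define $\tau_1\in\mathcal G$ as follows, and $\tau_2$ symmetrically.
\begin{itemize}
\item[-] If $\ell$ is odd, $\tau_1=(g,-1,1)$. Here $g\in G_1$ is a transvection on a hyperbolic plane and is $-1$ on its orthogonal.
\item[-] If $\ell=2$, $\tau_1=(g,1,h)$. Here $h$ is a $3$-cycle and $g$ is a product of two non-commuting transvections of $G_1$, which exist by irreducibility. So $g$ has order $3$ on a plane and is trivial on its orthogonal.
\end{itemize}
Then $\tau_i$ is silent for $3-i$. For $M\in\mathcal M_i$, the space $M/(\tau_i-1)M$ has dimension $1$ if $\ell$ is odd and $2$ if $\ell=2$. Moreover $\tau_i$ lies in the group generated by the neutral elements. Indeed, for unipotent $\nu\in G_1$, the element $(-\nu,-1,1)$, respectively $(\nu,1,h)$, is neutral.

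Fix a finite set $\Sigma_0\supset S$ which contains the places above $\ell\infty$, the bad places of the $A_i$, the places ramified in $k^\sharp$, and places whose Frobenius classes exhaust $\mathcal G$. A prime outside $\Sigma_0$ is called silent or neutral if its Frobenius is. At a prime $q$ silent for $i$, we have $\HH^1(k_q,M)=0$ for $M\in\mathcal M_i$.

Call $\varphi\in\HH^1(k,\F_\ell\otimes\eta)$ \emph{admissible} if it is trivial at the places of $\Sigma_0$ and is ramified only at neutral primes and at primes with Frobenius $\tau_1$ or $\tau_2$. We attach to it groups $\Sel_i(\varphi)$.
\begin{itemize}
\item[-] If $\ell=2$, let $B_i^\varphi$ be the quadratic twist, put $t=2$, and let $\Sel_i(\varphi)\subset\HH^1(k,B_i[2])$ be its $2$-Selmer group.
\item[-] If $\ell$ is odd, $\varphi$ defines a cyclic \'etale algebra $L/K$ of degree $\ell$, dihedral over $k$. Let $\sigma$ generate its group and put $t=\sigma-1$. Let $B_i^\varphi$ be the kernel of the norm $\textup{Res}_{L/K}A_{i,L}\to A_{i,K}$. The isogeny $t$ of $B_i^\varphi$ has kernel $B_i[\ell]$. Let $\Sel_i(\varphi)$ be its Selmer group, inside $\HH^1(K,B_i[\ell])=\bigoplus_{M\in\mathcal M_i}\HH^1(k,M)$. The local conditions are stable under $\Gal(K/k)$. So $\Sel_i(\varphi)$ is the direct sum of Selmer groups over $k$ for the two modules $M$.
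\end{itemize}
The local conditions are as follows, compare \cite{MR07,MR10}. On $\Sigma_0$ they are the Kummer conditions of $B_i$ and of its twist by $\eta$. At the other primes where $\varphi$ is unramified, they are the unramified subgroups. At a prime $q$ where $\varphi$ ramifies, the condition has dimension $\dim\HH^0(k_q,M)$ and meets the unramified subgroup trivially. To see this, note that the $\ell$-primary torsion of $B_i^\varphi$ over the maximal unramified extension of $k_q$ is the kernel of $t$. So the local points modulo $t$ are represented by the rational points of this kernel, and no non-zero such point becomes divisible by $t$ over an unramified extension.

For admissible $\varphi$, the variety $B_i^\varphi$ has positive rank. If $\ell$ is odd, this follows from Step 2 and Lemma \ref{parity}(2). If $\ell=2$, Lemma \ref{parity}(1) shows that $\rk B_i^\varphi-\rk B_i$ has the parity of the sum of $\dim B_i(k_q)[2]$ over the primes $q$ where $\varphi$ ramifies, and each term is $0$ or $2$. Therefore:
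\begin{equation}\label{point}
\text{$\Sel_i(\varphi)$ contains a non-zero class coming from a global point of $B_i^\varphi$.}
\end{equation}

\smallskip\noindent\emph{Step 4: lowering one Selmer group.}
Let $\varphi_0$ be admissible, let $i\in\{1,2\}$, and let $\lambda$ be a non-zero linear form on $\bigoplus_{v\in S}B_i(k_v)/\ell$. We claim that there is an admissible $\varphi$ such that
\begin{enumerate}
\item[(a)] $\varphi$ is trivial at the primes where $\varphi_0$ ramifies;
\item[(b)] the primes where $\varphi$ ramifies are silent for $3-i$, and, if $\ell=2$, the class $\varphi_0$ is trivial at those which are not neutral;
\item[(c)] $\Sel_i(\varphi_0+\varphi)$ is a line in $\HH^1(k,B_i[\ell])$ on which $\lambda$ does not vanish.
\end{enumerate}
We start with $\varphi=0$ and modify it repeatedly. Put $M_0=B_i[\ell]$. For $M\in\mathcal M_i$, let $H_M$ be the $M$-component of $\Sel_i(\varphi_0+\varphi)$, with the extra condition $\lambda=0$ if $M=M_0$. Let $H_M^*$ be the Selmer group for the orthogonal conditions. Apart from $\lambda$, the local conditions have the same dimensions as the Kummer conditions, which are self-dual. So the Greenberg--Wiles formula, a consequence of Poitou--Tate duality, gives
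$$\dim H^*_{M_0}=\dim H_{M_0}+1,\qquad\dim H^*_M=\dim H_M\quad(M\neq M_0).$$
By \eqref{point}, condition (c) holds as soon as all the $H_M$ vanish.

Let $\Sigma$ consist of $\Sigma_0$ and of the primes where $\varphi_0$ or $\varphi$ ramifies. Write $\HH^1_\Sigma$ for the finite groups of classes unramified outside $\Sigma$. By the properties of $\mathcal M_i$ in Step 3, evaluation of cocycles maps $\Gamma_{k^\sharp}$ onto $\bigoplus_M\Hom(\HH^1_\Sigma(k,M),M)$. By Chebotarev's theorem, there is a prime $q\notin\Sigma$ with Frobenius $\tau_i$ for which the localisation maps
$$\textup{loc}_M:\HH^1_\Sigma(k,M)\To\HH^1_{\textup{nr}}(k_q,M)=M/(\tau_i-1)M$$
are any prescribed linear maps. If $\ell=2$ and $\varphi_0\neq0$, the quadratic field defined by $\varphi_0$ is not in $k^\sharp$, by the choice of $\Sigma_0$. The same argument with $\mathcal G\times\Z/2$ then lets us require $\varphi_0$ to be trivial at $q$.

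Next, there is $\varphi'\in\HH^1(k,\F_\ell\otimes\eta)$ which is trivial on $\Sigma$, ramified at $q$, and otherwise ramified only at neutral primes. Indeed, put $H=\HH^1_\Sigma(k,\mu_\ell\otimes\eta)$. Choose a finite set $Q$ of neutral primes outside $\Sigma$ whose Frobenius classes exhaust all lifts of neutral elements to the Galois group of the field cut out by $k^\sharp$ and $H$. The Frobenius at $q$ lies in the group generated by these lifts, on which the classes of $H$ are homomorphisms. So a class of $H$ which vanishes on $Q$ vanishes at $q$. By Poitou--Tate duality, this is exactly the condition for the existence of $\varphi'$ unramified outside $Q\cup\{q\}$.

Replace $\varphi$ by $\varphi+\varphi'$. This preserves (a) and (b), and changes only the local conditions at $q$. Suppose that $\textup{loc}_M$ is surjective on $H^*_M$. By reciprocity, a class satisfying the conditions for $H_M$ away from $q$ is then unramified at $q$. So the new $H_M$ is the kernel of $\textup{loc}_M$ on the old one. In any case $\dim H_M$ grows by at most $\dim M/(\tau_i-1)M$.

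If $\ell=2$ and $H_{M_0}\neq0$, then $\dim H^*_{M_0}\geq2$. We choose $\textup{loc}_{M_0}$ surjective on $H^*_{M_0}$ and non-zero on $H_{M_0}$. Then $\dim H_{M_0}$ drops, and we repeat until it is zero.

If $\ell$ is odd, we choose each linear form $\textup{loc}_M$ non-zero on whichever of $H_M$ and $H_M^*$ are non-zero. Since $H^*_{M_0}$ is never zero, $\dim H_{M_0}$ drops to zero and stays there. For the other module, $\dim H_M$ drops whenever it is positive. So both groups vanish after finitely many steps. This proves the claim.

\smallskip\noindent\emph{Step 5: the contradiction.}
Choose $v\in S$ and $b$ with $\chi_v(\cdot,b)\neq0$. Apply Step 4 with $\varphi_0=0$, $i=1$ and $\lambda=\chi_v(\cdot,b)$. We get $\varphi_1$ and a generator $\bar x$ of $\Sel_1(\varphi_1)$. The form $\lambda=\sum_{v\in S}\chi_v(\bar x_v,\cdot)$ is then non-zero. Apply Step 4 to it, with $\varphi_0=\varphi_1$ and $i=2$. We get $\varphi_2$ and a generator $\bar y$ of $\Sel_2(\varphi_1+\varphi_2)$ such that
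\begin{equation}\label{nonzero}
\sum_{v\in S}\chi_v(\bar x_v,\bar y_v)\neq0.
\end{equation}
Put $\varphi=\varphi_1+\varphi_2$. Comparing local conditions by (a) and (b), we find that $\Sel_1(\varphi)=\Sel_1(\varphi_1)$, and that $\Sel_2(\varphi)=\Sel_2(\varphi_2)$ if $\ell=2$. By \eqref{point}, all these lines come from global points.

Suppose that $\ell$ is odd, and let $L/K$ be defined by $\varphi$. Let $x\in A_1(L)$ and $y\in A_2(L)$ be points of norm $0$ with classes $\bar x$ and $\bar y$. A place $w|S$ of $K$ splits in $L$, so that
$$A_i(L\otimes_KK_w)/\ell=A_i(K_w)\otimes\F_\ell[\sigma],\qquad\F_\ell[\sigma]=\F_\ell[t]/t^\ell.$$
Write the localisations as $x=a_wt+\cdots$ and $y=b_wt+\cdots$. Let $\mathsf N=1+\sigma+\cdots+\sigma^{\ell-1}$. A point $a\otimes t$ is the image under $t$ of $a\otimes1-(a/\ell)\otimes\mathsf N$, which has norm $0$. Hence $a_w=-\bar x_w$ and $b_w=-\bar y_w$. The sum of $\psi$ over the places of $L$ above $w$ is $\psi_{K_w}$ tensored with the standard form on the group algebra. For this form the adjoint of $t$ is $-t+\cdots$, and $t^{\ell-1}=\mathsf N$ modulo $\ell$. So the reciprocity law for the point $(t^{\ell-3}x,y)$ over $L$ reads
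$$-\sum_{w|S}\psi_{K_w}(a_w,b_w)=0.$$
This contradicts \eqref{nonzero}.

Suppose that $\ell=2$. Let $L_0$ be the tensor product of the quadratic algebras defined by $\varphi_1$ and $\varphi_2$, with involutions $\sigma_1$ and $\sigma_2$. Choose $x'\in B_1^{\varphi_1}(k)$ and $x''\in B_1^{\varphi}(k)$, both of class $\bar x$, and view them in $B_1(L_0)$. The two twists become isomorphic over the algebra defined by $\varphi_2$, where $x'+x''$ has trivial Kummer class. So $x'+x''=2x$ with $x\in B_1(L_0)$ and $\sigma_1x=-x$. Moreover $x+\sigma_2x=x'$, because $B_1^{\varphi_1}(k)$ has no $2$-torsion. In the same way there is $y\in B_2(L_0)$ with $\sigma_2y=-y$, such that $y+\sigma_1y\in B_2^{\varphi_2}(k)$ has class $\bar y$.

A place $v\in S$ splits in $L_0$. The four components of $x$ and $y$ at $v$ have the form $(a,-a,a',-a')$ and $(b,b',-b,-b')$, where $a+a'=\bar x_v$ and $b+b'=\bar y_v$ modulo $2$. The sum of $\chi_v$ over the four components is therefore $\chi_v(\bar x_v,\bar y_v)$. So the reciprocity law for the point $(x,y)\in(A_1\times A_2)(K\otimes L_0)$ contradicts \eqref{nonzero}.
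\end{proof}

\subsection{Proof of Theorem \ref{thmB}}
Put $X=\prod X_i$ and $A=\prod\Alb(X_i)$. By Lemma \ref{sha}, all the $A_{ij}$ have finite $\sha$. For a point $p$ of $A$, let $p_i\in\Alb(X_i)\subset A$ be its $i$-th component.

\begin{lem}\label{split}
Every reciprocity law $\psi$ on $A$ satisfies $\psi_F(p)=\sum_i\psi_F(p_i)-(r-1)\psi_F(0)$ for all $F$ and all $p\in A(F)$.
\end{lem}

\begin{proof}
It suffices to show that
$$\psi_F(p+a+b)-\psi_F(p+a)-\psi_F(p+b)+\psi_F(p)=0$$
for $a\in A_{ij}(F)$ and $b\in A_{i'j'}(F)$ with $i\neq i'$. We may extend $k$, keeping it linearly disjoint from $k(A[\ell])$, so that $F$ is a completion of $k$. By Lemma \ref{MB} and local constancy, we may also assume that $p\in A(k)$. The expression above, as a function of $(a,b)$, is then a reciprocity law on $A_{ij}\times A_{i'j'}$ which vanishes on both axes. The proof of Proposition \ref{laws} uses Galois images only at $\ell$, so it shows that this law is zero.
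\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thmB}}]
Fix a prime $\ell$ and 0-cycles $o_i$ of degree $1$ on the $X_i$. They determine Albanese morphisms $\alpha_i:X_i\to\Alb(X_i)$, with product $\alpha:X\to A$. Let $\textup{pr}_i:X\to X_i$ be the projections. For a 0-cycle $z$ on $X$, put
$$z^\flat=\sum_i o_1\times\cdots\times\textup{pr}_{i*}z\times\cdots\times o_r-(r-1)\deg(z)\,o_1\times\cdots\times o_r.$$
Then $\textup{pr}_{i*}(z-z^\flat)=0$ as a cycle, for every $i$. If $z$ is an adelic 0-cycle orthogonal to $\Br(X)$, then $z^\flat$ is $\ell$-approximable because \E\ is exact for the $X_i$. By Lemma \ref{limit}, it therefore suffices to prove the following: a family $u=(u_v)$ of local 0-cycles on $X$, almost all zero, with $\textup{pr}_{i*}u_v=0$ for all $i$ and $v$, is $\ell$-approximable.

For a local field $F$, the group $A(F)$, taken modulo its identity component if $F$ is archimedean, is profinite. Write $p=p^{(\ell)}+p'$ for the decomposition of a point into its pro-$\ell$ part and its prime-to-$\ell$ part. The class map from $A(F)$ to the units of the ring $\CH'_0(A_F)/\ell^j$, with the Pontryagin product, is a locally constant homomorphism. The kernel of reduction modulo $\ell$ on these units is killed by a power of $\ell$. So the class of $p'$ has a finite order which is prime to $\ell$ and independent of $j$.

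Hence there is an integer $m$ prime to $\ell$ with the following property. For every closed point $x$ in the support of some $u_v$, with residue field $F$, the points $m\alpha(x)$ and $(m\alpha(x))^{(\ell)}$ have the same class in $\CH'_0(A_F)/\ell^j$ for all $j$.

We claim that $(m\alpha)_*u$ is $\ell$-approximable on $A$. Fix $j$ and $S$. By duality for $\Z/\ell^j$-modules, it suffices to show that $(m\alpha)_*u$ is killed by every homomorphism
$$\chi:\bigoplus_{v\in S}\CH'_0(A_{k_v})/\ell^j\To\Z/\ell^j$$
which vanishes on global cycles. For $v\in S$, a finite extension $F$ of $k_v$ and $p\in A(F)$, put $\psi_F(p)=\chi(p^{(\ell)})$. This is a reciprocity law. Indeed, for $p\in A(L)$, a suitable integer multiple of $p$ is close to $p^{(\ell)}$ at all the places above $S$, and $\chi$ kills the global cycle defined by this multiple.

The functions $\psi_F$ extend linearly to local 0-cycles, because $\psi_{F'}=[F':F]\psi_F$ on $A(F)$. By the choice of $m$, the value of $\chi$ on $(m\alpha)_*u$ equals that of $\psi$. By Lemma \ref{split}, the latter is a linear function of the cycles $\textup{pr}_{i*}u_v$, so it is zero. This proves the claim.

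Each $m\alpha_i$ induces an isomorphism on geometric $\HH^1(-,\Lambda)$. Each $X_i$ has a point over every real completion, since it has a 0-cycle of degree $1$. The projection of $u$ to $X_i$ is zero, hence orthogonal to $\Br(X_i)$. We may thus apply Proposition \ref{propA} $r$ times, replacing $\Alb(X_i)$ by $X_i$ one factor at a time. It shows that $u$ is $\ell$-approximable.
\end{proof}

\subsection{A remark on the remaining cases}\label{remaining}
One would like to deduce \E\ for $X\times Y$ from \E\ for $X$ and $Y$ over all finite extensions, with no other hypothesis. Our results fall short of this in three ways.
\begin{itemize}
\item[-] Torsion in the N\'eron--Severi group is excluded, except for the factor $Y$ of Theorem \ref{thmA}.
\item[-] Theorem \ref{thmA} requires real points when $\dim P>0$, and Theorem \ref{thmB} requires 0-cycles of degree $1$.
\item[-] For Albanese varieties which are not in general position, we have only the reduction given by Theorem \ref{thmA}. This leaves open, for example, the square of a curve of positive genus, and products of two curves whose jacobians have potentially good reduction everywhere.
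\end{itemize}
The last restriction is the serious one. Our points come from odd ranks, and parity provides at most one independent point in each twist.

\end{document}
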